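\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage[breaklinks,colorlinks=true]{hyperref}

\begin{document}
\title{Exact Schwarzschild spacetime from a Berry-inspired gauge field coupled to electromagnetism, and the dimensions it requires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A local Abelian phase in momentum space, coupled to electromagnetism, has been proposed as a source of emergent gravity. We study its phase-space worldline action without expanding in either coupling. In $3+1$ dimensions the momentum-space Coulomb field, previously argued to give a Newtonian potential, is shown to leave the worldlines unchanged. With flat internal dimensions the same action admits exact, gauge-independent emergent metrics. As a concrete example, a Coulomb potential and a uniform electric field in six dimensions yield the exterior Schwarzschild metric, with Maxwell's equations obeyed in both configuration and momentum spaces. No Kaluza-Klein background in five dimensions does so. Every smooth metric emerges locally in eight dimensions, and a generic one in no fewer. We also trace the gravitational force to the noncommutativity of the coordinates.
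\end{abstract}

\maketitle

\section{Introduction}

Berry's phase~\cite{Berry} acts on a slowly driven particle as a gauge field in momentum space. Its curvature supplies the anomalous velocity behind Hall transport~\cite{Xiao}. Together with electromagnetism it makes phase space noncanonical~\cite{Duval} and accounts for the chiral anomaly of Weyl fermions~\cite{Stephanov}. Geometric terms in the motion of wave packets can also imitate gravity; see, e.g.,~\cite{Dong,Smith,Yoshida}.

Noncommuting coordinates have long been tied to emergent spacetime, for scalars~\cite{Rivelles}, for gauge fields~\cite{Yang}, and in matrix models~\cite{Steinacker}. In the last setting Blaschke and Steinacker~\cite{Blaschke} realized the Schwarzschild and Reissner-Nordstr\"om geometries as branes in $\mathbb{R}^{2,5}$ and $\mathbb{R}^{4,6}$, using additional times and a complexified Poisson structure. They noted that embedding theorems extend this to general metrics.

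A phase in momentum space was promoted to a dynamical gauge field by Guendelman and Singleton~\cite{GS}, and was later derived from a curved momentum space~\cite{GW}. Copinger and Morales~\cite{CM} coupled it to electromagnetism on the worldline. They found a metric that depends on the momentum gauge, argued at first order in the charge that Coulomb fields in both spaces give a Newtonian potential, and left the Schwarzschild metric as an open problem. More recently they obtained an induced metric at $\mathcal{O}(\hbar^2)$ from the fermionic quantum metric~\cite{CM2}. In both works the metric contains the momentum, which is then evaluated on a classical path.

Here we settle the Schwarzschild problem for the action of~\cite{CM}. We call a metric emergent if it results from an exact elimination of the momenta, so that it depends on position alone and governs all orbits. We allow $n\geq0$ flat spacelike internal dimensions, $D=4+n$, and reduce on them in the manner of Kaluza and Klein. We find the following.
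\begin{enumerate}
\item[(i)] For $D=4$ only a flat metric emerges, and the dual Coulomb background of~\cite{CM} exerts no gravitational force.
\item[(ii)] The Schwarzschild metric emerges if and only if $D\geq6$. For $D=6$ a single momentum gauge field turns a Coulomb potential of any strength into the exterior Schwarzschild metric of the corresponding mass.
\item[(iii)] Every smooth Lorentzian metric emerges locally for $D=8$, and a generic one does not for $D\leq7$.
\end{enumerate}
The constructions obey the Maxwell equations of both spaces, for a test particle of given mass. For analytic metrics one more dimension makes them hold for all masses at once.

Trading an internal momentum for a field is the dimensional reduction familiar from topological insulators~\cite{QHZ}. The number six also appears in Kasner's theorems on isometric embeddings~\cite{Kasner}. That problem is a different one: our metric is not induced on a submanifold, and its generic threshold is eight rather than ten.

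\section{Mass-Shell Motivations}\label{sec:shell}

Let us first see why $3+1$ dimensions do not suffice. The worldline action of~\cite{CM}, written in $D$ flat dimensions, is
\begin{equation}\label{eq:action}
S_{\rm W}=\int d\tau\bigl[(P_K+A_K)\dot X^K+B^K\dot P_K-T(P^2+m^2)\bigr].
\end{equation}
The signature is mostly plus, $c=G=1$, and $m>0$. The two charges of the test particle have been absorbed into $A(X)$ and $B(P)$. We let the multiplier $T$ depend on $\tau$; a constant $T$ is a choice of parametrization. The curvatures $F=dA$ and $S=dB$ are smooth backgrounds, which away from their sources obey
\begin{equation}\label{eq:maxwell}
\frac{\partial F^{KL}}{\partial X^K}=0,\qquad \frac{\partial S^{KL}}{\partial P^K}=0 .
\end{equation}
The equations of motion are
\begin{equation}\label{eq:eom}
\dot X^K=2TP^K-S^{KL}\dot P_L,\qquad \dot P_K=F_{KL}\dot X^L .
\end{equation}

The multiplier confines $P$ to the mass shell, of which we take the positive-energy sheet. There the action is the integral of the one-form $P_KdX^K+A+B$ along a curve (cf.~\cite{Souriau}). Hence \emph{the worldlines depend on $S$ only through its pullback to the mass shell}.

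Set $D=4$ and consider the momentum-space Coulomb field of~\cite{GS,CM}, whose potential is $B\propto dp_0/|\boldsymbol p|$. On the shell $|\boldsymbol p|=(p_0^2-m^2)^{1/2}$, so $B$ is exact and its pullback has no curvature. This can be checked in Eq.~\eqref{eq:eom}. For $S^{i0}=\sigma(|\boldsymbol p|)p^i$, the identity $\boldsymbol p\cdot\dot{\boldsymbol p}=p_0\dot p_0$ gives $S^{\mu\nu}\dot p_\nu=\sigma\dot p_0p^\mu$, and so
\begin{equation}
\dot x^\mu=(2T-\sigma\dot p_0)\,p^\mu,\qquad \dot p_\mu=F_{\mu\nu}\dot x^\nu .
\end{equation}
Only the parametrization has changed. For any $F$, and wherever $\boldsymbol p\neq0$, the worldlines are those of the flat Lorentz force. The Newtonian potential in~\cite{CM} comes from inserting the momentum of one orbit into a gauge-dependent expression, and a test particle does not feel it.

Another choice of $S$ does not help if $F$ is the field of an isolated source. Suppose that $|F|\leq C/r^2$ at large $r=|\boldsymbol x|$ and at all times, with norms taken on Cartesian components. Let $S$ be bounded near an on-shell momentum $p_*$ of velocity $\boldsymbol V\neq0$. Follow the worldline that has momentum $p_*$ at $t=0$ and $\boldsymbol x=\boldsymbol\rho\perp\boldsymbol V$.

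By Eq.~\eqref{eq:eom}, $\dot x\propto(1+SF)^{-1}p$. Thus $|d\boldsymbol x/dt-\boldsymbol V|\leq V/2$ as long as $r$ is large and $p$ lies in a small neighborhood of $p_*$. During this time $r^2\geq(\rho^2+V^2t^2)/4$ and $|dx|\leq2\,dt$, so that
\begin{equation}
\int|dp|\leq\int_{-\infty}^{\infty}\frac{8C\,dt}{\rho^2+V^2t^2}=\frac{8\pi C}{\rho V}.
\end{equation}
For large $\rho$ this keeps $p$ inside the neighborhood, and the estimate holds for all $t$. As $t\to\pm\infty$ we have $SF\to0$, so the velocity aligns with $p$. The deflection angle $\chi$ therefore satisfies
\begin{equation}\label{eq:bound}
\limsup_{\rho\to\infty}\rho\chi\leq\frac{8\pi C}{V|\boldsymbol p_*|}.
\end{equation}
A Schwarzschild geodesic has instead $\rho\chi\to2M(1+V^2)/V^2\geq4M$. The two are incompatible at large $|\boldsymbol p_*|$, for any $S$ that is locally bounded there. This includes the Berry monopole. We are thus led to internal dimensions, and to a field $F$ with a part that does not decay.

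\section{Complex Scalars with Internal Dimensions}\label{sec:reduction}

Write $X=(x^\mu,y^I)$ and $P=(p_\mu,k_I)$, with $I=1,\dots,n$. We keep $B$ arbitrary and take the electromagnetic potential to be independent of $y$,
\begin{equation}\label{eq:KK}
A=a_\mu(x)dx^\mu-\varphi_I(x)dy^I .
\end{equation}
Then $y$ enters Eq.~\eqref{eq:action} only through $(k_I-\varphi_I)\dot y^I$. The momenta $\tilde k_I=k_I-\varphi_I$ are conserved, and varying them merely determines $\dot y^I$. We keep the zero mode $\tilde k=0$; any other value amounts to a constant shift of $\varphi$. The motion of $(x,\boldsymbol p)$ then follows exactly from the action $\int\Theta$, where
\begin{equation}\label{eq:Theta}
\Theta=(p_\mu+a_\mu)dx^\mu+B
\end{equation}
is evaluated at $k=\varphi(x)$ and $-p_0=E\equiv(m^2+\boldsymbol p^2+k^2)^{1/2}$.

We say that a Lorentzian metric $g_{\mu\nu}(x)$ \emph{emerges} if there are new momenta $\pi_\mu(x,\boldsymbol p)$, a potential $\mathcal A_\mu(x)$, and a function $\Lambda(x,\boldsymbol p)$ such that
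\begin{equation}\label{eq:def}
\Theta=(\pi_\mu+\mathcal A_\mu)dx^\mu+d\Lambda,\qquad g^{\mu\nu}\pi_\mu\pi_\nu=-m^2 .
\end{equation}
At each $x$ the map $\boldsymbol p\mapsto\pi$ is to be a local diffeomorphism into this quadric. Eliminating $\pi$ then leaves, up to a surface term,
\begin{equation}\label{eq:curved}
S_{\rm W}=\int d\tau\Bigl[-m\sqrt{-g_{\mu\nu}\dot x^\mu\dot x^\nu}+\mathcal A_\mu\dot x^\mu\Bigr].
\end{equation}

The metric so defined is unique. If Eq.~\eqref{eq:def} holds in two ways, the $d\boldsymbol p$ components show that the two functions $\Lambda$ differ by a function of $x$. The two quadrics then differ by a translation, and since both are centered at the origin they coincide. Gauge transformations of $a$ and $B$ change only $\Lambda$, so $g$ is gauge independent.

Let us find the general form of $\pi$. Near each point of a dense open set, $d\varphi$ has a constant rank $j\leq n$, and $\varphi$ is a function of $j$ independent functions $s^\alpha(x)$. Then $B$ is a one-form in $(\boldsymbol p,s)$. By Eq.~\eqref{eq:def} its $d\boldsymbol p$ components equal $\partial\Lambda/\partial\boldsymbol p$. Hence, locally, $\Lambda=\Lambda_0(\boldsymbol p,s)+\Lambda_1(x)$ and $B-d\Lambda_0=\beta_\alpha ds^\alpha$. With $w=a-\mathcal A-d\Lambda_1$ we obtain
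\begin{equation}\label{eq:pi}
\pi_\mu=p_\mu+w_\mu(x)+\beta_\alpha(\boldsymbol p,s)\,\partial_\mu s^\alpha .
\end{equation}
The vanishing of $S$ at fixed $k$, which we have just found, reflects the known link between commuting positions and a configuration-space Lagrangian~\cite{Hojman}. For $j=0$ the quadric is a translate of the flat mass shell, so $g$ is a constant multiple of $\eta$. In particular, \emph{for $D=4$ only a flat metric emerges}.

We turn to existence. Let $H(\boldsymbol p,k)$ be any smooth function, let $\epsilon\neq0$, and choose $a=0$ and
\begin{equation}\label{eq:ansatz}
\varphi_1=\epsilon t,\qquad B\big|_{\rm shell}=\beta\,dk_1,\qquad \beta=\frac{E-H}{\epsilon}.
\end{equation}
The first condition describes a uniform electric field along $y^1$. On the zero mode $dk_1=\epsilon\,dt$, so the flat energy cancels from Eq.~\eqref{eq:Theta}:
\begin{equation}\label{eq:H}
\Theta=\boldsymbol p\cdot d\boldsymbol x-H\bigl(\boldsymbol p,\varphi(x)\bigr)\,dt .
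\end{equation}
That an electric field times a Berry connection shifts the energy is familiar from Bloch electrons~\cite{Xiao}. Here the shift is exact for every $\epsilon$. Now take a metric whose surfaces of constant $t$ are spacelike, with lapse $N$, shift $N^i$, and spatial metric $h_{ij}$. If these depend on $x$ only through the $\varphi_I$, we may set
\begin{equation}\label{eq:ADM}
H=N\sqrt{m^2+h^{il}p_ip_l}-N^ip_i .
\end{equation}
Equation~\eqref{eq:def} then holds on the whole forward shell, with $\pi=(-H,\boldsymbol p)$ and $\mathcal A=0$.

It remains to satisfy the field equations~\eqref{eq:maxwell}. For $a=0$ the first of them is $\Box\varphi_I=0$. The second places no restriction on $H$, for the following reason.

Let $\Sigma$ be a non-null hypersurface in momentum space, with unit normal $\nu_K$, on which the tangential part of $B$ is prescribed. We solve $\Box_PB^K=0$ with Cauchy data fixed by the conditions
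\begin{equation}\label{eq:data}
\nu_KB^K=0,\quad \nu_KS^{KL}=0,\quad \mathcal G\equiv\frac{\partial B^K}{\partial P^K}=0
\end{equation}
on $\Sigma$. The second condition fixes the normal derivative of the tangential part, and the third that of the normal part. The solution obeys
\begin{equation}
\Box_P\mathcal G=0,\qquad \frac{\partial S^{KL}}{\partial P^K}=-\frac{\partial\mathcal G}{\partial P_L}.
\end{equation}
On $\Sigma$, the normal component of $\partial S^{KL}/\partial P^K$ is the intrinsic divergence of $\nu_LS^{KL}$, which is zero. Thus $\mathcal G$ has vanishing Cauchy data. By uniqueness $\mathcal G=0$, and $S$ is source free.

First take $\Sigma$ to be the mass shell. It is a spacelike Cauchy surface of the open forward cone in momentum space, which is the Milne universe. On a globally hyperbolic spacetime the wave equation has a unique smooth solution for arbitrary smooth data on such a surface~\cite{Wald}. Therefore Eq.~\eqref{eq:ansatz} extends to a smooth, source-free field on the whole forward cone. If $H$ is given only on an open part of the shell, the extension exists on the domain of dependence of that part.

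This field is adapted to one mass $m$. To treat all masses, add one internal dimension with $\varphi_{n+1}=0$, and take $\Sigma$ to be the hyperplane $k_{n+1}=0$ inside the cone. Prescribe $B=\beta\,dk_1$ there, with $m^2$ replaced by $-P^2$ throughout. If $H$ is real analytic, the Cauchy-Kovalevskaya theorem~\cite{John} gives a unique analytic solution near this noncharacteristic surface. Zero modes never leave $\Sigma$, so test particles of all masses $m>0$ now move in the same metric.

Finally let $n=4$ and $\varphi=\epsilon(t,\boldsymbol x)$. Then $F$ is constant, and every function of $x$ is a function of $\varphi$. We conclude that \emph{every smooth metric on an open subset of $\mathbb R^4$ with spacelike surfaces of constant $t$ emerges for $D=8$, with both fields source free}. Any Lorentzian metric has such coordinates locally. If the metric is analytic, it emerges for all masses at once for $D=9$. The Kerr metric in Cartesian Kerr-Schild coordinates has $g^{00}<0$ and is included, across its event horizon.

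\section{A Coulomb Potential and the Schwarzschild Metric}\label{sec:schw}

The Schwarzschild metric needs far less than eight dimensions. Take $n=2$, $a=0$, and
\begin{equation}\label{eq:coulomb}
\varphi_1=\epsilon t,\qquad \varphi_2=\kappa\frac{M}{2r},
\end{equation}
where $\kappa>0$ is a fixed momentum scale. Both fields solve the wave equation for $r>0$. The Coulomb potential sits in an internal component of $A$, and its source is a steady current along $y^2$ located at $r=0$.

With $u=k_2/\kappa$, we choose the momentum gauge field to be
\begin{equation}\label{eq:Bschw}
B\big|_{\rm shell}=\frac1\epsilon\Biggl[E-\frac{1-u}{1+u}\sqrt{m^2+\frac{\boldsymbol p^2}{(1+u)^4}}\,\Biggr]dk_1 .
\end{equation}
Only $u>0$ is ever probed, so we cut the second term off smoothly for $u<-1/4$. The data are then smooth on the whole shell, and by Sec.~\ref{sec:reduction} they define a source-free field on the forward cone. This field does not depend on $M$.

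On the zero mode $u=M/2r$. Comparing Eq.~\eqref{eq:Bschw} with Eqs.~\eqref{eq:ansatz} and~\eqref{eq:ADM}, we read off, for $r>M/2$,
\begin{equation}\label{eq:schw}
ds^2=-\biggl(\frac{1-M/2r}{1+M/2r}\biggr)^{2}dt^2+\Bigl(1+\frac{M}{2r}\Bigr)^{4}d\boldsymbol x^2 ,
\end{equation}
with $\mathcal A=0$. This is the Schwarzschild metric in isotropic coordinates. Thus \emph{for $D=6$ the zero-mode worldlines project exactly onto the timelike geodesics of the Schwarzschild exterior}, with no residual Lorentz force. For $D=7$ the same holds for all test masses with one field $B$.

The zero-mode condition only requires that the particle carry no momentum along $y^2$ far from the source. The value of $\tilde k_1$ is irrelevant, because $H$ does not contain $k_1$. The uniform field $\epsilon$ may be arbitrarily weak. At low speed and large distance $H\simeq m+\boldsymbol p^2/2m-mM/r$, which is the Newtonian potential sought in~\cite{CM}, now acting on every orbit.

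Charged black holes follow in the same way. Fix $0\leq\zeta\leq1$ and a constant $e$, and let
\begin{align}
\Psi&=1+2u+(1-\zeta^2)u^2,\nonumber\\
N&=\bigl[1-(1-\zeta^2)u^2\bigr]/\Psi,\nonumber\\
H&=N\sqrt{m^2+\boldsymbol p^2/\Psi^2}+2e\zeta u/\Psi ,
\end{align}
with the same cutoff. The emergent metric is $-N^2dt^2+\Psi^2d\boldsymbol x^2$. For $u=M/2r$ and areal radius $R=r\Psi$ one has
\begin{equation}
N^2=1-\frac{2M}{R}+\frac{\zeta^2M^2}{R^2},\qquad dR=N\Psi\,dr .
\end{equation}
This is the Reissner-Nordstr\"om exterior of charge $\zeta M$. The last term of $H$ is $e\zeta M/R$, the electrostatic energy of a test charge $e$.

For $\zeta=1$ we may allow any static profile $u(\boldsymbol x)>0$. The metric is then $-\Psi^{-2}dt^2+\Psi^2d\boldsymbol x^2$ with $\Psi=1+2u$, and the electrostatic potential is $1-1/\Psi$. Such fields solve the Einstein-Maxwell equations precisely when $\nabla^2\Psi=0$~\cite{MP}. In this sector the flat Maxwell equation for $A$ is therefore equivalent to the Einstein-Maxwell equations for the emergent fields. One momentum gauge field produces all Majumdar-Papapetrou multi-black-hole exteriors.

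\section{Minimal Number of Dimensions}\label{sec:minimal}

We now show that neither six nor eight can be lowered. The argument rests on Eq.~\eqref{eq:pi} alone. It assumes no spacetime symmetry, falloff, or field equation, and it needs Eq.~\eqref{eq:def} only on a small open set of positions and momenta. We shrink that set freely.

Let $n\leq1$. Rank zero gives a flat metric, so take $j=1$, $v=ds\neq0$, and $m_s^2=m^2+\varphi^2$. Regard $p_\mu$ and $\beta$ as five independent variables, and define the polynomials
\begin{align}
\mathcal C_s&=\eta^{\mu\nu}p_\mu p_\nu+m_s^2,\nonumber\\
\mathcal Q_x&=g^{\mu\nu}(p+w+\beta v)_\mu(p+w+\beta v)_\nu+m^2 .
\end{align}
Then $\mathcal Q_x$ vanishes on the graph of $\beta(\cdot,s)$ over a piece of the hyperboloid $\mathcal C_s=0$. The same graph must serve for every $x$ in a level set of $s$, and this is the constraint that we exploit.

Suppose first that for each $s$ the function $\beta$ is affine in $p$, with linear part $\theta^\mu(s)p_\mu$. Put $\tilde x^\mu=x^\mu+\int\theta^\mu ds$. Then $\pi_\mu=p_\nu\partial_\mu\tilde x^\nu$ plus a term independent of $p$. This affine map is invertible, since a piece of the $g$ mass shell lies in no hyperplane. It takes one quadric to the other, and so
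\begin{equation}
g=(m_s/m)^2\,\eta_{\mu\nu}\,d\tilde x^\mu d\tilde x^\nu
\end{equation}
is conformally flat.

Otherwise $\beta$ fails to be affine on an interval of $s$, because the linear independence of $1$, $p_\mu$, and $\beta$ is an open condition. Fix such an $s$. We claim that all $\mathcal Q_x$ on the level set are proportional modulo $\mathcal C_s$.

To see this, homogenize with a variable $z$ and work in the ring
\begin{equation}
\mathcal R=\mathbb C[p_\mu,z]/(p^2+m_s^2z^2).
\end{equation}
The quadratic form has rank five and is irreducible. Hence $\mathcal R$ is an integral domain, and a polynomial that vanishes on a piece of the hyperboloid is zero in $\mathcal R$. On any hyperplane the form has rank at least three and is still irreducible, so every nonzero linear form is prime in $\mathcal R$.

Write $\mathcal Q_x=c_x\beta^2+L_x\beta+W_x$, where $c_x$, $L_x$, and $W_x$ have degrees zero, one, and two. If $\mathcal Q_x$ and $\mathcal Q_{x'}$ were independent modulo $\mathcal C_s$, a combination of them without $\beta^2$ would give a nontrivial relation $L\beta+W=0$ on the graph. Here $L\neq0$, for otherwise $W$ would vanish in $\mathcal R$ as well. Also $L$ does not divide $W$, for otherwise $\beta$ would be affine. Substituting $\beta=-W/L$ in $\mathcal Q_x=0$ gives
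\begin{equation}
c_xW^2-L_xLW+W_xL^2=0\quad\text{in }\mathcal R .
\end{equation}
Since $L$ is prime, $c_x=0$. Then $L_xW=W_xL$, so $L$ divides $L_x$, and $\mathcal Q_x$ is a constant multiple of $L\beta+W$. The same holds for $\mathcal Q_{x'}$. This contradiction proves the claim.

Choose a base point $x_*$ on each level set, smoothly in $s$, and mark its values by a star. No $\mathcal Q_x$ is a multiple of $\mathcal C_s$, since each depends on $\beta$. The claim thus gives smooth functions $f\neq0$ and $\lambda$ with
\begin{equation}
\mathcal Q_x=f(x)\bigl[\mathcal Q_*+\lambda(x)\,\mathcal C_s\bigr].
\end{equation}
Let $\xi=g_*^{-1}v_*$. The coefficients of $pp$, $p\beta$, and $\beta^2$ give
\begin{align}
g^{-1}&=f(g_*^{-1}+\lambda\eta^{-1}),\label{eq:c1}\\
(g_*^{-1}+\lambda\eta^{-1})v&=\xi,\qquad \xi\cdot v=\xi\cdot v_* .\label{eq:c2}
\end{align}
The only critical value of $\mathcal Q_x$ is $m^2\neq0$, and this fixes $f$ in terms of $\lambda$. On a level set, $g^{\mu\nu}$ and $v_\mu$ are therefore functions of $\lambda$ alone. Next take two points $x$ and $x'$ of the level set. Contract the first of Eqs.~\eqref{eq:c2} at $x$ with $v'$, and at $x'$ with $v$. Subtracting and using the second gives
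\begin{equation}\label{eq:key}
(\lambda-\lambda')\,\eta^{\mu\nu}v_\mu v'_\nu=0 .
\end{equation}

If $\lambda$ is constant on each level set, then $g^{\mu\nu}$ and $v_\mu$ depend only on $s$. From $0=dv=v\wedge\partial_sv$, the direction of $v$ is constant. The level sets are parallel hyperplanes, and the translations along them are three commuting Killing vectors.

If not, we restrict to an open set where $\lambda$ has nonzero gradient along the level sets. By Eq.~\eqref{eq:key} and continuity, the covectors $v$ on one level set are null and mutually orthogonal for $\eta$. In Lorentzian signature they are then parallel. Each level set is thus a null hyperplane, with a constant generator $\ell\propto\eta^{-1}v$.

Write $v=\gamma(x)v_0$ on that hyperplane, with $v_0$ constant, so that $(g_*^{-1}+\lambda\eta^{-1})v_0=\xi/\gamma$. Subtracting this equation at two values of $\lambda$ shows that $\xi\propto\ell$. Hence $g^{-1}v=f\xi\propto\ell$, and the hyperplane is null for $g$ too, with the same generators. Because $v$ is a null gradient, $\eta^{\mu\rho}v_\rho\partial_\mu v_\nu=0$, so $v$ is constant along the generators. By Eq.~\eqref{eq:c2} so is $\lambda$, and with it $g_{\mu\nu}$. The induced metric is then invariant along the generators, which have neither expansion nor shear. A metric foliated by such null hypersurfaces is said to be of Kundt type~\cite{Stephani}.

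We have shown that \emph{for $D\leq5$, near each point of a dense open set, an emergent metric is conformally flat, or has three commuting Killing vectors, or is of Kundt type}.

The Schwarzschild and Kerr metrics with $M\neq0$ meet none of these conditions on any open set~\cite{Stephani}. Their Weyl tensor does not vanish. Their Killing algebras, $\mathbb R\oplus\mathfrak{so}(3)$ and $\mathbb R^2$, have no three-dimensional Abelian subalgebra. By the Goldberg-Sachs theorem, a shear-free null geodesic congruence in vacuum follows a repeated principal null direction, and in both metrics these directions expand off the horizons. Together with Sec.~\ref{sec:schw}, this proves that \emph{the Schwarzschild metric emerges if and only if $D\geq6$}.

For generic metrics we count jets. Let $n\leq3$. By adding dummy functions with $\beta_\alpha=0$, we may take three $s^\alpha$ in Eq.~\eqref{eq:pi}. A piece of a nondegenerate quadric in $\mathbb R^4$ lies on no other quadric. We can therefore pick fourteen momenta $\boldsymbol p$ whose images $p+\beta_\alpha\partial s^\alpha$ determine the translated $g$ mass shell at a given point, and hence also nearby. The coefficients of that quadric are rational in the fourteen images. So is $g^{\mu\nu}$, which is the quadratic part once the critical value is normalized to $m^2$.

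Thus $g$ is a fixed rational function of $\partial s^\alpha$ and of $14\times7=98$ functions of the three variables $s^\alpha$. A change of coordinates brings in four more functions of four variables. The $d$-jet of an emergent metric is then a rational function of at most
\begin{equation}
7\binom{d+5}{4}+98\binom{d+3}{3}\sim\frac{7d^4}{24}
\end{equation}
parameters. The $d$-jets of all metrics form a space of dimension $10\binom{d+4}{4}\sim10d^4/24$. For large $d$ the attainable jets lie in a semialgebraic set of codimension greater than four, which is a finite union of submanifolds. By Thom's transversality theorem~\cite{GG}, a residual set of metrics in the Whitney $C^\infty$ topology avoids it at every point. Hence \emph{a generic metric emerges on no open set for $D\leq7$}.

\section{Noncommutative Description}

Let us locate the noncommutativity that is responsible for the gravitational force. We return to the six-dimensional background~\eqref{eq:coulomb}, in the gauge $A=\epsilon y^1dt-\varphi_2dy^2$, and do not restrict to the zero mode. Up to a total derivative, the on-shell one-form is
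\begin{equation}
\boldsymbol p\cdot d\boldsymbol x+k_1\,d(y^1-\beta)+\tilde k_2\,dy^2-(E-\epsilon y^1)\,dt .
\end{equation}
The pairs $(\boldsymbol x,\boldsymbol p)$, $(y^1-\beta,k_1)$, and $(y^2,\tilde k_2)$ are therefore canonical. The exact equal-time brackets of the positions follow:
\begin{align}
\{x^i,x^l\}&=\{x^i,y^2\}=0,\nonumber\\
\{x^i,y^1\}&=\frac{\partial\beta}{\partial p_i},\qquad \{y^2,y^1\}=\frac{\partial\beta}{\partial k_2}.
\end{align}
Since $k_2=\tilde k_2+\varphi_2(\boldsymbol x)$, we also have
\begin{equation}
\{p_i,k_2\}=-\partial_i\varphi_2,\qquad \{p_i,y^1\}=-\frac{\partial\beta}{\partial k_2}\,\partial_i\varphi_2 .
\end{equation}
The visible coordinates commute among themselves, as Sec.~\ref{sec:reduction} requires. They fail to commute with $y^1$, the coordinate to which the uniform field couples.

The Hamiltonian $E-\epsilon y^1$ is that of a flat-space particle in an electric field. Using $\epsilon\beta=E-H$, it generates
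\begin{align}
\frac{dx^i}{dt}&=\frac{p^i}{E}-\epsilon\frac{\partial\beta}{\partial p_i}=\frac{\partial H}{\partial p_i},\nonumber\\
\frac{dp_i}{dt}&=\Bigl(\epsilon\frac{\partial\beta}{\partial k_2}-\frac{k_2}{E}\Bigr)\partial_i\varphi_2=-\frac{\partial H}{\partial k_2}\,\partial_i\varphi_2 .
\end{align}
For $\tilde k_2=0$ these are Hamilton's equations for the geodesics of Eq.~\eqref{eq:schw}, which checks the reduction. The first line contains an anomalous Hall velocity. The second contains a product of three field strengths: the uniform field, the Berry curvature, and the Coulomb field. Without the uniform field that product is absent.

\section{Conclusions and Outlook}

We have studied a Berry-inspired gauge field coupled to electromagnetism to all orders in both couplings. In $3+1$ dimensions its Coulomb solution is pure gauge on the mass shell, and no curved metric emerges. With internal dimensions the same action yields exact and gauge-independent metrics, from fields that obey Maxwell's equations in both spaces. Six dimensions are necessary and sufficient for the Schwarzschild metric, and they also give the Reissner-Nordstr\"om and Majumdar-Papapetrou exteriors. Eight are sufficient locally for every metric and necessary for a generic one.

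These results concern classical test particles in the Kaluza-Klein zero mode. The on-shell momentum gauge field is chosen to produce the desired geometry, so we have not derived Einstein's equations in general. The lower bounds assume the form~\eqref{eq:KK} and a metric in the coordinates $x^\mu$; they do not cover momentum-dependent redefinitions of position. They also do not apply to the quantum-metric term of~\cite{CM2}, which is not part of Eq.~\eqref{eq:action}. It remains open whether a dynamical principle selects the field~\eqref{eq:Bschw}. The least dimension for the Kerr metric, which we have placed between six and eight, is open as well.

\end{document}
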